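# The exact Mishchenko–Fomenko index theorem by a rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the analytic and topological indices of an elliptic pseudodifferential operator over a unital $C^*$-algebra $A$ agree in $K_0(A)$, on every closed manifold. The proof uses the naturality of the index in the coefficient algebra, two explicit homotopies of symbols, and the kernel of one operator on $\mathbb R^n$.

## 1. Introduction

**Theorem.** *Let $A$ be a unital $C^*$-algebra and $M$ a closed smooth manifold. Let $P$ be an elliptic pseudodifferential $A$-operator, of any order, between bundles of finitely generated projective $A$-modules on $M$. Then*
$$\operatorname{ind}P=\operatorname{ind}_t[\sigma(P)]\quad\text{in }K_0(A).$$

No orientation or $\mathrm{spin}^c$ structure is assumed, and torsion is included.

**Previous proofs.** Atiyah and Singer [AS] proved the theorem for $A=\mathbb C$ and for families. Mishchenko and Fomenko [MF] proved it in $K_0(A)\otimes\mathbb Q$. The exact statement is due to Troitsky [T, ST], who extended the axiomatic method of [AS]. Trout [Tr], building on Higson [Hi], gave a proof by asymptotic morphisms. It covers first-order differential operators and, with a $KK$-theorem of Kasparov, pseudodifferential operators on $\mathrm{spin}^c$ manifolds. See [K] for the $KK$-approach, and [E] for Dirac operators over $C^*$-algebras.

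For $A=\mathbb C$, the most economical $K$-theoretic proofs I know are the groupoid proofs [C, DLN] and that of Baum and van Erp [BvE].

The main work in such proofs is to show that the analytic index is compatible with a Thom isomorphism. This is done by the multiplicative axiom [AS, T], by vector bundle modification [Tr, BvE], by Kasparov products [K, BvE], or by the Connes–Thom isomorphism or further deformation groupoids [C, DLN].

**What is new.** The theorem is known. The contribution is a proof that omits this step. We never transfer $P$ to another manifold, form a product of $P$ with a Bott operator, or reduce to Dirac operators. Instead, we put the normal bundle of $M$ into the *coefficient algebra*, where compatibility with the index is formal. A rotation then reduces the theorem to the index of one explicit family, which does not depend on $P$ or $A$.

The proof uses no $KK$-theory, $E$-theory, $K$-homology, deformation quantization, bordism, or earlier index theorem. It does not use the fact that the Thom map is an isomorphism. Bott periodicity is needed only to define $\operatorname{ind}_t$. I have not found this argument in the literature.

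**Sources of the ideas.** The pattern is that of Atiyah's rotation proof of Bott periodicity [A2]. The diagonal class $\beta$ below comes from $K$-theoretic Poincaré duality [CS, K, EM]. Related rotations occur there and in [BvE, II, §4], in combination with Kasparov products. The algebra in §4 is a version of the mapping cone description of the index; see, for example, [AnS, §4]. The operator in §6 is a variant, with bounded potential, of the oscillator of Hörmander [H, §19.2] and Witten [W].

## 2. Conventions and standard facts

Write $K(X;B)=K_0(B\otimes C_0(X))$, $K(X)=K(X;\mathbb C)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Tensor products are minimal, and we reorder their factors freely. The external product in $K_0$ is written $\times$; it is natural in both algebras. We assume $n=\dim M\ge1$, the case $n=0$ being trivial.

**Difference classes** ([HR, §4.3], [Ka, Ch. II]). Let $J$ be an ideal in a unital $C^*$-algebra $R$, and let $e_0,e_1\in M_l(R)$ be projections. Suppose $u\in e_1M_l(R)e_0$ is invertible modulo $J$, as a map from $e_0$ to $e_1$. Then $u$ has a class $[u]\in K_0(J)$. This class is natural in $(R,J)$, and its image in $K_0(R)$ is $[e_0]-[e_1]$.

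**Symbols** ([A1, §2.6], [Ka], [ST]). A *symbol* on $X$ is a morphism of Hermitian bundles of finitely generated projective $A$-modules. We identify it with the corresponding odd self-adjoint endomorphism of their graded sum. Its *support* is the set where it is not invertible.

A compactly supported symbol $\sigma$ has a difference class $[\sigma]\in K(X;A)$. The class is invariant under homotopies with compact support in $X\times[0,1]$, and is compatible with restriction to closed subsets. If an open set $W$ contains the support, then $[\sigma]$ is the extension by zero of $[\sigma|_W]$. We may therefore specify a class by a symbol defined only near its support.

If $\tau$ is a symbol with coefficients in $\mathbb C$, put $\sigma\cdot\tau=\sigma\hat\otimes1+1\hat\otimes\tau$. This is invertible wherever either factor is. For symbols pulled back from the two factors of a product space, it represents $[\sigma]\times[\tau]$.

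For a Euclidean space $V$ and $w\in V\otimes\mathbb C$, let
$$\lambda_V(w)=(w\wedge)+(w\wedge)^*\quad\text{on }\Lambda(V\otimes\mathbb C).$$
This is real-linear in $w$, and
$$\lambda_V(w)^2=|w|^2,\qquad \lambda_V(w)\cdot\lambda_{V'}(w')=\lambda_{V\oplus V'}(w+w').\tag{1}$$
Conjugation by the grading turns $\lambda_V(w)$ into $\lambda_V(-w)$.

**Operators.** Let $\overline{T}M$ be the fibrewise radial compactification of $T^*M$, and let $S$ be its boundary. Let $\mathcal K$ be the compact operators on $L^2(M)$. Let $\Psi$ be the norm closure of the scalar classical pseudodifferential operators of order zero. The principal symbol gives an exact sequence [AS, I, §5]
$$0\to\mathcal K\to\Psi\xrightarrow{\ \sigma\ }C(S)\to0 .$$
Our convention is that $D_j=-i\partial_j$ has symbol $\xi_j$.

For unital $B$, an *elliptic operator over $B$* is an element
$$P\in e_1M_l(B\otimes\Psi)e_0,\qquad e_0,e_1\in M_l(B\otimes C(M))\text{ projections},\tag{2}$$
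that is invertible modulo $B\otimes\mathcal K$. Its Fredholm index $\operatorname{ind}P$ is its difference class in $K_0(B\otimes\mathcal K)=K_0(B)$. For $B=C(Y)$ and kernels of constant dimension, this is $[\ker P]-[\operatorname{coker}P]$. The class $[\sigma(P)]\in K(T^*M;B)$ is the difference class of any extension of $\sigma(P)$ from $S$ to $\overline TM$.

It suffices to prove the theorem for operators of the form (2). This routine reduction is recorded in the appendix.

**The topological index.** Embed $M$ in $\mathbb R^d$, and identify $T^*M$ with $TM$ by the induced metric. Let $T_y$ and $N_y$ be the tangent and normal spaces at $y$, and let $p_y$ and $q_y$ be the orthogonal projections onto them. Let $U$ be a tubular neighbourhood of $M$, with nearest-point retraction $r:U\to M$.

Then $\Omega=U+i\mathbb R^d$ is a tubular neighbourhood of $TM$ in $T\mathbb R^d=\mathbb C^d$. The Thom map sends the class of a compactly supported symbol $\sigma$ on $TM$ to
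$$\theta=\big[\sigma(y,p_y\zeta)\cdot\lambda_{N_y}(z-y+iq_y\zeta)\big]\in K(\Omega;A),\qquad z+i\zeta\in\Omega,\quad y=r(z).$$
Let $\iota_![\sigma]\in K(\mathbb C^d;A)$ be the extension of $\theta$ by zero. Let $b=[\lambda_{\mathbb R^d}(z+i\zeta)]\in K(\mathbb C^d)$ be the Bott class. The topological index is the element of $K_0(A)$, unique by Bott periodicity, such that
$$b\times\operatorname{ind}_t[\sigma]=\iota_![\sigma].\tag{3}$$

## 3. The proof

By the inverse function theorem and compactness, the map
$$(y,x)\mapsto(y,v),\qquad v=p_y(x-y),$$
is a diffeomorphism from a neighbourhood $\mathcal V$ of the diagonal in $M\times M$ onto $\{|v|<\delta\}\subset TM$, for some $\delta>0$. Define the *diagonal class*
$$\beta=\big[\lambda_{T_y}\big(p_y(x-y)+ip_y\xi\big)\big]\in K(M\times TM)=K(TM;C(M)).$$
Here $(y,x)\in\mathcal V$ and $\xi\in T_x$, and $y$ is the variable of the coefficient algebra $C(M)$. The support is the compact set $\{x=y,\ \xi=0\}$.

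Define a $*$-homomorphism
$$\varphi:C_0(\Omega)\otimes C(M)\to C_0(\mathbb C^d),\qquad \varphi(f\otimes g)(z+i\zeta)=f(z+i\zeta)\,g(r(z)),$$
extending by zero outside $\Omega$. We also write $\varphi$ for its tensor products with identity maps. By definition, $\varphi_*(\theta\times1)=\iota_![\sigma]$.

**Lemma 1 (naturality).** *There are homomorphisms $I_B:K(TM;B)\to K_0(B)$, for all $C^*$-algebras $B$, such that:*

(a) *$I_B$ is natural for $*$-homomorphisms $B\to B'$;*

(b) *$I_{B'\otimes B}(w\times u)=w\times I_B(u)$ for $w\in K_0(B')$;*

(c) *$I_B[\sigma(P)]=\operatorname{ind}P$ for every elliptic operator $P$ over a unital $B$.*

**Lemma 2 (rotation).** *$\varphi_*(\theta\times\beta)=b\times[\sigma]$ in $K(\mathbb C^d\times TM;A)$.*

**Lemma 3 (normalization).** *$I_{C(M)}(\beta)=1$ in $K(M)$.*

**Proof of the Theorem.** Take $[\sigma]=[\sigma(P)]$. Both sides of Lemma 2 lie in $K(TM;A\otimes C_0(\mathbb C^d))$, so we may apply $I$ to them. Using Lemmas 1 and 3, we get
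$$b\times\operatorname{ind}P=I(b\times[\sigma])=I\big(\varphi_*(\theta\times\beta)\big)=\varphi_*\big(\theta\times I(\beta)\big)=\varphi_*(\theta\times1)=\iota_![\sigma].$$
Comparison with (3) proves the theorem. ∎

## 4. Proof of Lemma 1

Let
$$\mathcal T=\{(Q,f)\in\Psi\oplus C(\overline TM):\ \sigma(Q)=f|_S\},$$
and let $\pi:\overline TM\to M$ be the projection. There are three $*$-homomorphisms into $\mathcal T$:
$$k(Q)=(Q,0)\ \text{ on }\mathcal K,\qquad j(f)=(0,f)\ \text{ on }C_0(TM),\qquad \mu(g)=(g,g\circ\pi)\ \text{ on }C(M).$$

The exact sequence
$$0\to\mathcal K\xrightarrow{\ k\ }\mathcal T\to C(\overline TM)\to0$$
consists of nuclear algebras, so it stays exact after tensoring with $B$. The composite of $\mu$ with the quotient map is the homotopy equivalence $\pi^*$. The long exact sequence therefore splits, and
$$(k_*,\mu_*):K_0(B)\oplus K(M;B)\to K_0(B\otimes\mathcal T)$$
is an isomorphism. Define $I_B(u)$ to be the unique element with
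$$k_*I_B(u)+j_*u\in\operatorname{im}\mu_* .\tag{4}$$
The maps $k_*,j_*,\mu_*$ commute with homomorphisms of coefficient algebras and with external products. Uniqueness in (4) gives (a) and (b).

For (c), lift $P$ to an element $\tilde P\in\mu(e_1)M_l(B\otimes\mathcal T)\mu(e_0)$. The ideal
$$J=(B\otimes\mathcal K)\oplus(B\otimes C_0(TM))$$
of $B\otimes\mathcal T$ has quotient $B\otimes C(S)$, so $\tilde P$ is invertible modulo $J$. The two coordinates of $\tilde P$ are $P$ and an extension of $\sigma(P)$. By naturality, its difference class in $K_0(J)$ is $(\operatorname{ind}P,[\sigma(P)])$. Mapping this class to $K_0(B\otimes\mathcal T)$ gives
$$k_*\operatorname{ind}P+j_*[\sigma(P)]=\mu_*([e_0]-[e_1]).$$
This is (4), with $I_B[\sigma(P)]=\operatorname{ind}P$. ∎

## 5. Proof of Lemma 2

Write points of $\mathbb C^d\times TM$ as $(z+i\zeta;x,\xi)$, and put $\lambda=\lambda_{\mathbb R^d}$. The map $\varphi$ restricts to $y=r(z)$ and then extends by zero. So $\varphi_*(\theta\times\beta)$ is represented, on the open set where $z\in U$ and $(r(z),x)\in\mathcal V$, by
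$$\sigma(y,p_y\zeta)\cdot\lambda_{N_y}(z-y+iq_y\zeta)\cdot\lambda_{T_y}\big(p_y(x-y)+ip_y\xi\big),\qquad y=r(z).$$
On the support we have $z=y=x$. Change the sign of the argument of the last factor, and combine the last two factors by (1). This gives the isomorphic symbol
$$\sigma(y,p_y\zeta)\cdot\lambda\big(z-x+q_y(x-y)+i(q_y\zeta-p_y\xi)\big).\tag{5}$$

**First homotopy: move $y$ to $x$.** Since $M$ is smooth and compact, there is a constant $C$ with $|q_y(x-y)|\le C|x-y|^2$ for all $x,y\in M$. Restrict (5) to $\{|z-x|<\epsilon\}$. We choose $\epsilon$ so small that (5) is defined there and $4C\epsilon<1$.

Replace $y$ everywhere in (5) by
$$y_s=r\big(x+s(z-x)\big),\qquad 0\le s\le1 .$$
Since $r$ is the nearest-point map, $|y_s-x|\le2|z-x|$. Hence
$$|q_{y_s}(x-y_s)|\le4C|z-x|^2<|z-x|\quad\text{if }z\ne x .$$
So the real part of the argument of $\lambda$ vanishes only when $z=x$, and then $y_s=x$. For every $s$, the support therefore lies in the compact set
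$$\{z=x,\ \ \xi=0,\ \ \zeta\in T_x,\ \ (x,\zeta)\in\operatorname{supp}\sigma\}.$$
At $s=1$ we have (5). At $s=0$ we have
$$\sigma(x,p_x\zeta)\cdot\lambda\big(z-x+i(q_x\zeta-\xi)\big).\tag{6}$$
This formula defines a symbol on all of $\mathbb C^d\times TM$, with support in the same compact set.

**Second homotopy: rotate.** For $0\le t\le\pi/2$, consider
$$\sigma\big(x,\ \cos t\;p_x\zeta+\sin t\;\xi\big)\cdot\lambda\big(z-\cos t\;x+i(q_x\zeta+\sin t\;p_x\zeta-\cos t\;\xi)\big).$$
On its support,
$$z=\cos t\;x,\qquad q_x\zeta=0,\qquad \sin t\;p_x\zeta-\cos t\;\xi=0,$$
and $\cos t\;p_x\zeta+\sin t\;\xi$ is bounded. Thus $z$, $\zeta$ and $\xi$ are bounded uniformly in $t$, and the homotopy has compact support.

At $t=0$ it is (6). At $t=\pi/2$ it is $\sigma(x,\xi)\cdot\lambda(z+i\zeta)$, which represents $b\times[\sigma]$. ∎

## 6. Proof of Lemma 3

We construct an $\mathrm O(n)$-invariant operator of index $1$ on $\mathbb R^n$, and place a copy of it at each point of $M$.

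Work on $L^2(\mathbb R^n,\Lambda\mathbb C^n)$, with variable $v$. Put $X_j=v_j/\langle v\rangle$ and $Y_j=D_j\langle D\rangle^{-1}$, and let $\varepsilon_j$ be exterior multiplication by the $j$-th basis vector. For a tuple $Z$ of self-adjoint operators, write
$$\lambda(Z)=\sum(\varepsilon_j+\varepsilon_j^*)Z_j,\qquad \lambda(iZ)=\sum i(\varepsilon_j-\varepsilon_j^*)Z_j .$$
Choose a real radial function $\chi\in C_c^\infty(\{|v|<\delta/2\})$ with $\chi(0)=1$. Define two bounded $\mathrm O(n)$-invariant operators from even to odd forms:
$$F=\big(\lambda(X)+\lambda(iD)\big)\langle D\rangle^{-1},\qquad Q=\lambda(X)+\chi\,\lambda(iY)\,\chi .$$

**Step 1. $F$ has dense range, and its kernel is the trivial representation $\mathbb C$ of $\mathrm O(n)$.**

The operator $\mathcal D=\lambda(X)+\lambda(iD)$ on all forms is a bounded self-adjoint perturbation of $d+d^*$. It is therefore self-adjoint with domain $H^1$.

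Put $h=\langle v\rangle$, $h_{jk}=\partial_j\partial_kh$ and $a_j=\partial_j+(\partial_jh)$. Then
$$\mathcal D=\sum(\varepsilon_ja_j+\varepsilon_j^*a_j^*),\qquad [a_j,a_k]=0,\qquad[a_j,a_k^*]=2h_{jk}.$$
Squaring gives
$$\|\mathcal D\omega\|^2=\sum_j\|a_j\omega\|^2+2\sum_{j,k}\big(h_{jk}\,\varepsilon_k^*\omega,\ \varepsilon_j^*\omega\big)_{L^2},$$
first for test forms and then, by density, on $H^1$.

The matrix $h_{jk}=(\langle v\rangle^2\delta_{jk}-v_jv_k)/\langle v\rangle^3$ is positive definite. So $\mathcal D\omega=0$ exactly when $\omega$ is a $0$-form killed by every $a_j$. This means that $\omega$ is a multiple of the invariant function $e^{-\langle v\rangle}$. In particular, $\mathcal D$ has no odd kernel. The claim follows, because $\langle D\rangle^{-1}:L^2\to H^1$ is an equivariant isomorphism.

**Step 2. $(1-s)F+sQ$ is Fredholm for $0\le s\le1$.**

The commutators $[X_j,Y_k]$ are compact. This is classical [Co], and here is a proof. The operator $Y_k$ is convolution with a distribution $\kappa$. Each $w_l\kappa(w)$ is integrable, being the Fourier transform of a symbol of order $-1$. Also $|X(v)-X(v')|\le2|v-v'|/\langle v\rangle$. So the commutator has an integral kernel bounded by $\langle v\rangle^{-1}G(v-v')$, with $G\in L^1$. By Schur's test, it is a norm limit of operators with bounded, compactly supported kernels.

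The $X_j$ and $Y_k$ thus generate a commutative unital subalgebra $C(\Sigma)$ of the Calkin algebra, where $\Sigma\subset\{|X|\le1,\ |Y|\le1\}$ is their joint spectrum. The operator
$$(1-|X|^2)(1-|Y|^2)=\langle v\rangle^{-2}\langle D\rangle^{-2}$$
is compact by Rellich's lemma. Hence $(0,0)\notin\Sigma$.

Regard $\chi$ as a continuous function of $X$. The image of $(1-s)F+sQ$ is the matrix function $\lambda(\alpha X+i\alpha'Y)$ on $\Sigma$, where
$$\alpha=s+(1-s)\sqrt{1-|Y|^2},\qquad\alpha'=1-s+s\chi^2 .$$
Suppose $\alpha X=\alpha'Y=0$.

- If $s<1$, then $\alpha'>0$. So $Y=0$, hence $\alpha=1$ and $X=0$.
- If $s=1$, then $\alpha=1$. So $X=0$, hence $\alpha'=1$ and $Y=0$.

Neither can happen on $\Sigma$, so the image is invertible by (1). This proves Step 2.

The index on each $\mathrm O(n)$-isotypic component is constant along this norm-continuous path. Steps 1 and 2 therefore give
$$[\ker Q]-[\operatorname{coker}Q]=1\quad\text{in the representation ring }R(\mathrm O(n)).\tag{7}$$

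**Step 3. Transplanting $Q$.**

On $M\times M$, let $E^1$ be the bundle with fibre $\Lambda^{\rm odd}(T_y\otimes\mathbb C)$ at $(y,x)$. Form $E^0$ by gluing $\Lambda^{\rm even}(T_y\otimes\mathbb C)$ over $\mathcal V$ to $E^1$ over the complement of the diagonal. The gluing map is $\lambda_{T_y}(v/\langle v\rangle)$, where $v=p_y(x-y)$. This map extends, by the identity, to a smooth morphism $g:E^0\to E^1$ that is invertible off the diagonal.

By invariance, $\chi\lambda(iY)\chi$ is defined on each Euclidean space $T_y$. Transfer it to $M$ through the chart $x\mapsto v$, and put
$$P_y=g(y,\cdot)+\chi\,\lambda(iY)\,\chi .$$
The chart depends smoothly on $y$. So $(P_y)$ is a smooth family of classical operators of order zero on $M$, and in particular is norm continuous. It has the form (2) with $B=C(M)$.

*Its symbol class is $\beta$.* Let $\xi'\in T_y$ be the expression of the covector $\xi\in T_x$ in the chart. Then $\xi'=\xi$ when $x=y$. The principal symbol extends to $M\times\overline TM$ as $g+\chi^2\lambda_{T_y}(i\xi'/\langle\xi'\rangle)$. This is invertible outside $\mathcal V$, and over $\mathcal V$ it equals
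$$\lambda_{T_y}\big(v/\langle v\rangle+i\chi(v)^2\xi'/\langle\xi'\rangle\big).$$
Its support is $\{x=y,\ \xi=0\}$, so the family is elliptic.

Now take the linear homotopy to $\lambda_{T_y}(v+ip_y\xi)$. Throughout, the real part of the argument is a positive multiple of $v$. At $v=0$, the imaginary part is a positive multiple of $\xi$. The support is therefore constant, and the symbol class is $\beta$.

*Its index is $1$.* Split $L^2$ into the sections supported in the ball $\{|v|\le\delta/2\}$ and those supported outside it. Both $P_y$ and $Q$ respect this splitting. On the first summand they coincide. On the second, each is an invertible multiplication operator.

An orthonormal frame of $T_y$ thus identifies $\ker P_y$ with $\ker Q$, and $\operatorname{coker}P_y$ with $\operatorname{coker}Q$. These identifications are continuous and equivariant in the frame. So the kernel and cokernel bundles are associated to the frame bundle of $M$ by the two representations in (7), and their difference is $1\in K(M)$.

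Lemma 1(c) now gives $I_{C(M)}(\beta)=1$. ∎

## Appendix. Reduction to the form (2)

We use the basic calculus of [MF] (see also [ST]). Symbols can be quantized, and principal symbols respect products and adjoints. Operators of order zero are bounded, and those of negative order are compact. Elliptic operators are Fredholm between Sobolev modules, with index independent of the Sobolev exponent.

**Order zero.** If $P$ has order $m$, replace it by $PL^*L$, where $L$ acts on the source bundle and has scalar symbol $\langle\xi\rangle^{-m/2}$. The symbol class is unchanged. So is the index, since $\operatorname{ind}L^*=-\operatorname{ind}L$.

**Homogeneous symbol.** This step is needed only if one admits nonclassical symbols $\sigma\in S^0_{1,0}$. Suppose $\sigma$ has a bounded inverse for $|\xi|\ge R$. Choose a smooth function $\rho$ with $1\le\rho(t)\le\max(1,t/R)$, and with $\rho(t)=t/R$ for large $t$. As in [H, §19.2], put
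$$\sigma_s(x,\xi)=\sigma\big(x,\rho(|\xi|)^{-s}\xi\big),\qquad0\le s\le1 .$$
By the chain rule, $\sigma_s$ satisfies the $S^0_{1,0}$ estimates uniformly in $s$. Its inverse is uniformly bounded for $|\xi|\ge R$. So $(\sigma_s)$ is an elliptic symbol over $C([0,1],A)$.

The index of its quantization has the same image in $K_0(A)$ at $s=0$ and $s=1$. Also $[\sigma_0]=[\sigma_1]$, and $\sigma_1$ is homogeneous of degree zero for large $|\xi|$.

**Tensor form.** Write the two bundles as the ranges of smooth projections $e_0,e_1\in M_l(A\otimes C(M))$. Modulo $A\otimes\mathcal K$, each matrix entry of $P$ is a finite sum of operators $\psi_1\,a(x,D)\,\psi_2$ in charts. Here $\psi_1,\psi_2$ are cutoffs, and $a$ is smooth, periodic in $x$, and homogeneous of degree zero for $|\xi|\ge1$.

Expand $a=\sum_\nu e^{i\nu\cdot x}a_\nu(\xi)$. The coefficients lie in $A\otimes C(\overline{\mathbb R^n})$, where $\overline{\mathbb R^n}$ is the radial compactification, and their norms decrease rapidly. Approximating $a_\nu$ by sums of elementary tensors shows that $\psi_1e^{i\nu\cdot x}a_\nu(D)\psi_2$ lies in $A\otimes\Psi$, with its usual principal symbol. Since $\|a_\nu(D)\|=\sup\|a_\nu\|$, the series converges in norm. Hence $P$ has the form (2). ∎
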